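\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}

\title{Finite orbits for polynomial endomorphisms: unconditional cases of strong uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent Let $K$ be a number field and $t\in K$. We prove that the number of points of $\PP_2(K)$ with finite orbit under $(x,y)\mapsto(y^2,x^2+ty)$ is bounded in terms of $[K:\Q]$ alone, however many primes of bad reduction there are. More generally, in every dimension $N\geq2$ and every degree $d\geq2$ we prove the Morton--Silverman conjecture, including its uniformity in the field, for non-isotrivial families of endomorphisms of $\PP_N$ which do not come from algebraic groups. Such a family passes through the general quadratic polynomial endomorphism of the plane.
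\end{abstract}

\section*{Introduction}
Let $K$ be a number field and let $\Phi$ be an endomorphism of $\PP_N$ of degree $d\geq2$ defined over $K$. A point is \emph{pre-periodic} if its orbit under $\Phi$ is finite. Such an orbit consists of a \emph{cycle}, whose length is the \emph{period}, and a \emph{tail} of non-periodic points. Northcott \cite{No} proved that $\Phi$ has only finitely many pre-periodic points of bounded degree. Morton and Silverman \cite{MS} conjectured that the number of those in $\PP_N(K)$ is bounded in terms of $N$, $d$ and $[K:\Q]$.

Let $(\Phi_t)$ be an algebraic family of such maps, parametrized by a curve $C$ over a number field $k$. We call the family \emph{uniformly bounded} if the conjecture holds for it. This means that for every $D$ there is a number $c(D)$ with the following property: for every extension $K/k$ of degree at most $D$ and every $t\in C(K)$, the map $\Phi_t$ has at most $c(D)$ pre-periodic points in $\PP_N(K)$. The notion does not change if $k$ is enlarged.

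Most known bounds involve the number $s$ of places which are archimedean or of bad reduction. On $\PP_1$, periods were bounded in terms of $s$ by Narkiewicz \cite{Na} for polynomials, and by Morton and Silverman \cite{MS} for rational functions. Whole finite orbits were treated by Narkiewicz and Pezda \cite{NP} for polynomials, and by Canci \cite{Ca} for rational functions. For fixed $d$, Benedetto \cite{Ben} and Yap \cite{Ya} showed, for polynomials and for rational functions respectively, that there are $O(s\log 2s)$ pre-periodic points. In higher dimension, a prime of good reduction bounds the periods, by work of Pezda \cite{Pe}, Fakhruddin \cite{Fa} and Hutz \cite{Hu}.

Much less is known when $s$ is unrestricted. The theorem of Merel \cite{Me} gives the conjecture for Latt\`es maps. Looper \cite{Lo} proved it for polynomials in one variable, assuming a generalization of the $abc$ conjecture. Ingram \cite{In} and Pasten \cite{Pa} treated certain families of polynomials over a fixed field. Recently Zhang \cite{Zh} obtained an unconditional bound for $z^d+c$ with $d\geq4$ over any number field $K$, but his bound depends on $K$ and not only on its degree. Doyle and Poonen \cite{DP} reduced the conjecture for $z^d+c$ to a bound for the periods, by showing that the gonality of the curves of pre-periodic points tends to infinity. Ji and Xie \cite{JX} extended this gonality result to all non-isotrivial one-parameter families on $\PP_1$, and to generic sequences of such curves in bifurcating families on $\PP_N$. To our knowledge, the only non-isotrivial families previously known to be uniformly bounded are those derived from algebraic groups.

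Here we obtain new ones in every dimension $N\geq2$. All our maps are polynomial maps of $\Af^N$ whose components have degree $d$ and whose leading forms have no common non-trivial zero. They therefore extend to endomorphisms of $\PP_N$.

\begin{teo}\label{T1}
Let $N,d\geq2$, let $k$ be a number field and let $f_1,\ldots,f_N\in k[x]$ have degree $d$. Then the family
\begin{equation}\label{family}
\Phi_t(x_1,\ldots,x_N)=\bigl(f_N(x_N),\ f_1(x_1)+tx_2,\ \ldots,\ f_{N-1}(x_{N-1})+tx_N\bigr),\qquad t\in\Af^1,
\end{equation}
of endomorphisms of $\PP_N$ is uniformly bounded.
\end{teo}

The differential of $\Phi_t$ at an affine fixed point has trace $(N-1)t$. So the multipliers vary with $t$, which does not happen in an isotrivial family or in a Latt\`es family. For the same reason $\Phi_t$ has bad reduction, in all coordinates and over all extensions, at each prime dividing the denominator of $(N-1)t$.

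Uniformly bounded families turn out to be plentiful. Write $x^{[d]}$ for the column vector with entries $x_1^d,\ldots,x_N^d$.

\begin{teo}\label{T2}
Let $N,d\geq2$ and let $A\in{\rm GL}_N(\Qb)$ be a matrix which no renumbering of the coordinates makes triangular. Let $\Psi_1,\ldots,\Psi_m$ be any maps over $\Qb$ of the form
\[ x\mapsto Ax^{[d]}+(\text{terms of degree less than }d).\]
Then $\Psi_1,\ldots,\Psi_m$ all belong to one non-isotrivial, uniformly bounded family, parametrized by an open subset of $\PP_1$.
\end{teo}

\begin{coroll}\label{C1}
Let $\Psi$ be a quadratic polynomial map of $\Af^2$ over $\Qb$ which extends to an endomorphism of $\PP_2$. Suppose that its restriction to the line at infinity has no fixed critical point. Then $\Psi$ belongs to a non-isotrivial, uniformly bounded family over a rational curve.
\end{coroll}

For the periods we can allow several parameters. The bound is then explicit and, like the one in \cite{Ca}, independent of the degree of the map.

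\begin{teo}\label{T3}
Let $K$ be a number field and $\p$ a prime of $K$ above $p$. Let $f_1,\ldots,f_N\in K[x]$ be monic, non-constant and integral at $\p$, and let $t_1,\ldots,t_N\in K$. If at least one $t_i$ is integral at $\p$, then every cycle in $K^N$ of the map
\[ (x_1,\ldots,x_N)\mapsto\bigl(f_N(x_N)+t_1x_1,\ f_1(x_1)+t_2x_2,\ \ldots,\ f_{N-1}(x_{N-1})+t_Nx_N\bigr)\]
has length at most $2p^{(2N+1)[K_\p:\Q_p]}$.
\end{teo}

For example, the affine cycles of $(y^2,x^2+ty)$ over a field of degree $D$ have length at most $2^{5D+1}$. We do not prove the general conjecture, and we obtain nothing new on $\PP_1$. If $f_i=x^2$ and $t_i=t$ for all $i$, the map in Theorem \ref{T3} induces $z^2+tz$ on the diagonal, and our hypothesis is then just good reduction.

The bound for the periods rests on the following observation. At a prime where $t$ is large, the relations between consecutive points of an orbit can be rescaled and solved for a different set of variables. As a result every cycle, although it belongs to a map of bad reduction, is also a cycle of some polynomial map with integral coefficients (Lemma \ref{key}). This is an algebraic substitute for a centre manifold.

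For the tails we begin as Doyle and Poonen do, with the theorem of Frey \cite{Fr} and the Castelnuovo--Severi inequality. Long tails would give a tower of curves of bounded gonality with few ramification points at each step. We do not compute this ramification. Instead, a height estimate shows that the whole tower is branched over a finite set. We can then reduce it modulo a prime, where a closed point of suitable degree gives a contradiction. Frey's theorem relies on that of Faltings \cite{Fal}, so the constants in Theorems \ref{T1} and \ref{T2} are not effective.

\section{Proofs}
We fix the following notation:
\begin{itemize}
\item[$N,d$] integers $\geq2$;
\item[$k$] a number field contained in $\Qb$;
\item[$x^\alpha$] the monomial $x_1^{\alpha_1}\cdots x_N^{\alpha_N}$, of degree $|\alpha|$;
\item[$h$] the absolute logarithmic height on $\PP_1(\Qb)$;
\item[$L$] a finite extension of $\Q_p$;
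\item[$\Oo,\pi$] the ring of integers of $L$ and a uniformizer.
\end{itemize}
The \emph{gonality} of a function field $F$ in one variable over $\Qb$ is the least degree $[F:\Qb(u)]$ for non-constant $u\in F$. It cannot decrease in a finite extension \cite[Proposition A.1]{Po}. Given a valuation on a field, the \emph{Gauss valuation} on the rational functions in $t$ is its unique extension for which $t$ is a unit with transcendental residue. We shall use four known results.\vspace{3mm}

{\bf Theorem A} \cite[Proposition 2]{Fr} \emph{If a geometrically integral curve over $k$ has infinitely many points of degree at most $D$ over $k$, then it has a non-constant rational function over $k$ of degree at most $2D$.}\hfill$\square$\vspace{3mm}

{\bf Theorem B} (Castelnuovo--Severi, \cite[III.10.3]{St}) \emph{Let $F'/F$ be an extension of degree $e$ of function fields over $\Qb$, of genera $g'$ and $g$. If $F'=F(u)$ and $[F':\Qb(u)]=\gamma$, then $g'\leq eg+(e-1)(\gamma-1)$.}\hfill$\square$\vspace{3mm}

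{\bf Theorem C} (Grothendieck, \cite[Exp. XIII]{SGA}; see also \cite{Bec}) \emph{Let $\bar v$ be a valuation of $\Qb$ with residue characteristic $p$. Let $F/\Qb(t)$ be a finite extension whose Galois closure has degree prime to $p$ and whose branch points are distinct modulo $\bar v$. Then the corresponding cover of $\PP_1$ has good reduction. In particular, the Gauss valuation of $\Qb(t)$ defined by $\bar v$ has only one extension to $F$.}\hfill$\square$\vspace{3mm}

{\bf Theorem D} (Ruled residue theorem, \cite{Oh}) \emph{Let $w$ be a valuation of the rational function field $k(u)$, and let $\kappa$ be the residue field of its restriction to $k$. If the residue field of $w$ is transcendental over $\kappa$, then it equals $\kappa'(z)$, with $\kappa'/\kappa$ finite and $z$ transcendental.}\hfill$\square$\vspace{3mm}

We now describe the families with which we work. Let $\Theta\subset\PP_1(k)$ be finite and non-empty, and put $C=\PP_1\setminus\Theta$. Let $A\in{\rm GL}_N(k)$ have inverse $B=(b_{ij})$. For $1\leq i\leq N$ and $|\alpha|<d$, let $c_{i\alpha}\in k(t)$ have no pole on $C$. For $t\in C$ we define $y=\Phi_t(x)$ by the system
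\begin{equation}\label{sys}
x_i^d=\sum_{j=1}^Nb_{ij}y_j+\sum_{|\alpha|<d}c_{i\alpha}(t)x^\alpha\qquad(1\leq i\leq N).
\end{equation}
The leading part of $\Phi_t$ is $Ax^{[d]}$. Hence $\Phi_t$ extends to $\PP_N$, and its restriction to the hyperplane at infinity does not depend on $t$.

Let $a\in\Theta$. Put $\tau=t-a$, or $\tau=1/t$ if $a=\infty$. Given $w=(w_1,\ldots,w_N)\in\Z^N$, the substitution $x_i=\tau^{-w_i}X_i$, $y_i=\tau^{-w_i}Y_i$ turns (\ref{sys}) into
\begin{equation}\label{scaled}
X_i^d=\sum_{j=1}^Nb_{ij}\tau^{dw_i-w_j}Y_j+\sum_{|\alpha|<d}c_{i\alpha}\tau^{dw_i-\alpha\cdot w}X^\alpha .
\end{equation}
We say that the family is \emph{cyclic at $a$} if, for some $w$ and some numbering of the coordinates, (\ref{scaled}) has the form
\begin{equation}\label{cyc}
\begin{aligned}
X_i^d&=\beta_iX_{i+1}+\tau E_i(X,Y)\qquad(1\leq i<N),\\
X_N^d&=\beta_NY_1+\tau E_N(X,Y),
\end{aligned}
\end{equation}
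where $\beta_1,\ldots,\beta_N\in k^*$ and the coefficients of the polynomials $E_i$ are regular at $a$.

\begin{prop}\label{main}
If the family (\ref{sys}) is cyclic at every point of $\Theta$, then it is uniformly bounded.
\end{prop}

We prepare the proof with seven lemmas. The first four lead to the bound for the periods, and the other three concern the tails.

\begin{lemma}\label{size}
Consider a system of the form (\ref{sys}) over a field with an absolute value, with all coefficients of absolute value at most $\gamma$, where $\gamma\geq1$. Let $x(0),x(1),\ldots$ be a sequence of vectors taking finitely many values, such that each pair $(x(n),x(n+1))$ is a solution. Then $|x_i(n)|\leq\gamma$ for all $i,n$ if the absolute value is non-archimedean. In the archimedean case $|x_i(n)|\leq c\gamma$, where $c$ depends only on $N$ and $d$.
\end{lemma}
\begin{proof}
Let $M$ be the largest of the $|x_i(n)|$, and suppose $M>1$. Take an equation whose left side has absolute value $M^d$. Each term on its right side has absolute value at most $\gamma M^{d-1}$, and the claim follows.
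\end{proof}

Bounds of the following kind are due to Pezda \cite{Pe}. We include a short proof, which uses the algebra of functions on the cycle as in \cite{Fa}.

\begin{lemma}\label{local}
A cycle in $\Oo^N$ of a map $H\in\Oo[X_1,\ldots,X_N]^N$ has length at most $2p^{(2N+1)[L:\Q_p]}$.
\end{lemma}
\begin{proof}
Let $q=|\Oo/\pi\Oo|$ and let $e$ be the ramification index of $L$. Let $Q$ have exact period $n$, and let $m\leq q^N$ be its period modulo $\pi$. The map
\[G(X)=\pi^{-1}\bigl(H^m(Q+\pi X)-Q\bigr)\]
has coefficients in $\Oo$, and it is affine modulo $\pi$. The origin has exact period $n/m$ under $G$.

Let $R$ be the $\Oo$-algebra of functions on this cycle of $G$ generated by the coordinates $\xi_1,\ldots,\xi_N$. It is a free $\Oo$-module of finite rank, and composition with $G$ is an automorphism $\sigma$ of $R$ of order $n/m$. The span of $1,\xi_1,\ldots,\xi_N$ in $R/\pi R$ is stable under $\sigma$, has dimension at most $N+1$, and generates $R/\pi R$ as an algebra. An invertible linear map of such a space has order less than $q^{N+1}$. Hence $\sigma^r$ is the identity on $R/\pi R$ for some $1\leq r<q^{N+1}$.

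The eigenvalues of $\sigma^r$ are therefore roots of unity $\zeta$ with $|\zeta-1|\leq|\pi|$. Such a $\zeta\neq1$ has order $p^b$ with $p^{b-1}(p-1)\leq e$, so that $p^b\leq2e$. Since $\sigma^r$ has finite order it is semisimple, and so its order is at most $2e$. Thus $n\leq2eq^{2N+1}\leq2q^{(2N+1)e}$, as required.
\end{proof}

In the next lemma the index $i$ is taken modulo $N$.

\begin{lemma}\label{key}
Let $(X(n))_{n\in\Z}$ be a periodic sequence in $\Oo^N$ such that, for all $i$ and $n$,
\begin{equation}\label{rel}
G_i(X_i(n))=\lambda_iX_{i+1}(n+1)+\mu_iX_{i+1}(n)+\pi E_i(X(n),X(n+1)).
\end{equation}
Here $G_i$ and $E_i$ are polynomials over $\Oo$, and $\lambda_i,\mu_i\in\Oo$. Suppose that $\lambda_N$ is a unit and that, for each $i$, at least one of $\lambda_i,\mu_i$ is a unit. Then there is $H\in\Oo[X_1,\ldots,X_N]^N$ with $X(n+1)=H(X(n))$ for all $n$.
\end{lemma}
\begin{proof}
Let $\xi_i$ be the sequence $(X_i(n))_n$ and let $\sigma$ be the shift. Let $R$ be the $\Oo$-algebra of sequences generated by all the $\sigma^n\xi_i$. Its elements have a common period, so $R$ is a finitely generated $\Oo$-module on which $\sigma$ has finite order. Let $R_0$ be the image of $\Oo[\xi_1,\ldots,\xi_N]$ in $R/\pi R$. By (\ref{rel}), in $R/\pi R$ we have
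\begin{equation}\label{relbar}
G_i(\xi_i)=\lambda_i\,\sigma\xi_{i+1}+\mu_i\,\xi_{i+1}.
\end{equation}
We show by induction that $\sigma\xi_i\in R_0$ for $i=1,\ldots,N$. For $i=1$ this follows from the $N$-th relation, because $\lambda_N$ is a unit. Suppose that it holds for some $i<N$. If $\lambda_i$ is a unit, then (\ref{relbar}) gives $\sigma\xi_{i+1}\in R_0$. Otherwise $\mu_i$ is a unit, and (\ref{relbar}) reads $\xi_{i+1}=\mu_i^{-1}G_i(\xi_i)$. Applying $\sigma$ we get $\sigma\xi_{i+1}=\mu_i^{-1}G_i(\sigma\xi_i)\in R_0$.

Hence $R_0$ is stable under $\sigma$, and so $R_0=R/\pi R$. By Nakayama's lemma $R=\Oo[\xi_1,\ldots,\xi_N]$. In particular $\sigma\xi_i=H_i(\xi_1,\ldots,\xi_N)$ for some polynomials $H_i$ over $\Oo$.
\end{proof}

From now until the end of the proof of Proposition \ref{main} we assume its hypothesis.

\begin{lemma}\label{periods}
There is a prime number $p$ with the following property. For every finite extension $K/k$ and every $t\in C(K)$, the cycles of $\Phi_t$ in $K^N$ have length at most $2p^{(2N+1)[K:\Q]}$.
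\end{lemma}
\begin{proof}
Let $\phi\in k(t)$. For all but finitely many primes $\p$ of $k$, and at every place above $\p$, the value $\phi(t)$ is integral unless $t$ is congruent to a pole of $\phi$. So we can choose a prime $\p$ of $k$, above a prime number $p$, such that at every place above $\p$:
\begin{enumerate}
\item $A$ and $B$ are integral, and the $c_{i\alpha}(t)$ are integral whenever $t$ is not congruent to a point of $\Theta$;
\item if $t$ is congruent to $a\in\Theta$, then in the system (\ref{cyc}) attached to $a$ we have $|\tau|<1$, the $\beta_i$ are units, and the $E_i$ have integral coefficients.
\end{enumerate}
Let $L$ be a completion of $K$ above $\p$. If $t$ is not congruent to a point of $\Theta$, then $\Phi_t$ has coefficients in $\Oo$ and its cycles lie in $\Oo^N$ by Lemma \ref{size}. In this case Lemma \ref{local} applies directly.

If $t$ is congruent to $a\in\Theta$, write the cycle in the coordinates $X$. It lies in $\Oo^N$, by Lemma \ref{size} applied to (\ref{scaled}). The system (\ref{cyc}) has the form (\ref{rel}), with $(\lambda_i,\mu_i)=(0,\beta_i)$ for $i<N$ and $(\lambda_N,\mu_N)=(\beta_N,0)$. We conclude by Lemmas \ref{key} and \ref{local}.
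\end{proof}

We turn to the tails. Fix one point $a\in\Theta$, with its parameter $\tau$ and its system (\ref{cyc}). Let $v$ range over the absolute values of $\Qb$ which extend the usual ones of $\Q$, including the archimedean one, and let $\|\cdot\|_v$ be the maximum norm. An \emph{admissible constant} is a family of real numbers $c_v\geq1$ which depend only on $v|_\Q$ and are equal to $1$ outside finitely many places of $\Q$.

The next lemma says that, for $t$ near $a$, a finite orbit which starts at a critical point is strongly contracted.

\begin{lemma}\label{contraction}
Let $n,\ell\geq1$. There are an integer $r$ and an admissible constant $(c_v)$ with the following property. Let $t\in C(\Qb)$, and let $P\in\Qb^N$ be pre-periodic for $\Phi_t$ with $\det D\Phi_t(P)=0$. If $|\tau(t)|_v<1/c_v$, then
\[\|\Phi_t^{j+n}(P)-\Phi_t^j(P)\|_v\leq c_v|\tau(t)|_v^{\ell}\qquad\text{for all }j\geq r.\]
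\end{lemma}
\begin{proof}
Put $\varepsilon=|\tau(t)|_v$ and omit $v$ from the notation. We write $\ll$ for an inequality up to an admissible constant that is independent of $t$, of $P$ and of the indices. By the choice of $(c_v)$ we may assume that $\varepsilon$ is less than the inverse of any given admissible constant. In particular $\varepsilon<1$, and the coefficients of the $E_i$ are $\ll1$, since they are regular at $a$.

Let $X(j)$ be the point $\Phi_t^j(P)$ in the coordinates $X$. Arrange all the coordinates in one sequence by putting $z_{jN+i}=X_i(j)$ for $j\geq0$ and $1\leq i\leq N$. For $m=jN+i$, the system (\ref{cyc}) becomes
\begin{equation}\label{flat}
z_m^d=\beta_iz_{m+1}+\tau E_i(X(j),X(j+1)).
\end{equation}
The last term involves only the $z_{m'}$ with $m'>m-N$. By Lemma \ref{size} we have $|z_m|\ll1$ for all $m$.

Since $P$ is critical, the Jacobian matrix of the system (\ref{cyc}) with respect to $X$ is singular at $X(0)$. Up to entries $\ll\varepsilon$, this matrix is triangular with diagonal entries $dz_i^{d-1}$. Hence $|z_1\cdots z_N|^{d-1}\ll\varepsilon$. Put $\eta=1/(2N(d-1))$. Using also (\ref{flat}), we find an admissible constant $c'$ such that
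\[\min_{1\leq i\leq N}|z_i|\leq c'\varepsilon^{2\eta},\qquad |z_{m+1}|\leq c'\max\{|z_m|^d,\varepsilon\}\quad(m\geq1).\]
We may assume that $c'\varepsilon^\eta\leq1$. Then $|z_i|\leq\varepsilon^\eta$ for some $i\leq N$. Moreover $|z_m|\leq\varepsilon^\eta$ implies $|z_{m+1}|\leq c'\varepsilon^{2\eta}\leq\varepsilon^\eta$. Therefore $|z_m|\leq\varepsilon^\eta$ for all $m\geq N$.

Put $\Delta_m=z_{m+nN}-z_m$. Subtracting the equations (\ref{flat}) with indices $m+nN$ and $m$, we obtain
\[|\Delta_{m+1}|\ll\varepsilon^\eta\max_{m'>m-N}|\Delta_{m'}|\qquad(m\geq N).\]
So the numbers
\[M_s=\max_{m>sN}|\Delta_m|=\max_{j\geq s}\|X(j+n)-X(j)\|\]
satisfy $M_0\ll1$ and $M_{s+1}\ll\varepsilon^\eta M_s$ for $s\geq0$. Fix $r$ with $r\eta\geq\ell+\max|w_i|$. After $r$ steps we get $M_r\ll\varepsilon^{r\eta}$. Returning to the coordinates $x_i=\tau^{-w_i}X_i$ gives the lemma.
\end{proof}

In the following statement $\Phi$ denotes the generic member of the family, which is a map over $k(t)$.

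\begin{lemma}\label{tower}
Let $D,n\geq1$. Suppose that there are arbitrarily long tails leading to cycles of length $n$ in $K^N$, as $K$ ranges over the extensions of $k$ of degree at most $D$ and $t$ ranges over $C(K)$. Then, after replacing $k$ by a finite extension, there are finite extensions $F_1\subset F_2\subset\cdots$ of $k(t)$, in which $k$ is algebraically closed, and points $P_{-j}\in F_j^N$ such that:
\begin{description}
\item{(1)} $F_j=k(t,P_{-j})$, $\ \Phi(P_{-j-1})=P_{-j}$ and $[F_{j+1}:F_j]\leq d^N$ for all $j\geq1$;
\item{(2)} $\Phi^n$ fixes $P_0=\Phi(P_{-1})$ but does not fix $P_{-1}$;
\item{(3)} for all large $j$ there is $u_j\in F_j$ with $[F_j:k(u_j)]\leq2D$.
\end{description}
\end{lemma}
\begin{proof}
View $\Phi$ as a self-map of $C\times\Af^N$. It is finite of degree $d^N$. For $j\geq0$ let $Z_j$ be the closed subset where $\Phi^{j+n}=\Phi^j$. It has finite fibres over $C$, and $Z_j\subset Z_{j+1}=\Phi^{-1}(Z_j)$.

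For $j\geq1$ let $\Sigma_j$ be the set of closed points of $Z_j\setminus Z_{j-1}$ of degree at most $D$ over $k$. Then $\Phi(\Sigma_{j+1})\subset\Sigma_j$, and by hypothesis no $\Sigma_j$ is empty. If some $\Sigma_j$ were finite, all the disjoint sets $\Sigma_{j'}$ with $j'\geq j$ would lie over finitely many parameters, against Northcott's theorem. So every $\Sigma_j$ is infinite.

The irreducible components of $Z_j$ that contain infinitely many points of $\Sigma_j$ thus form a finite non-empty set of curves dominating $C$. The map $\Phi$ sends each such component of $Z_{j+1}$ onto such a component of $Z_j$. By K\"onig's lemma we can choose one of them, $Y_j$, for each $j\geq1$, in such a way that $\Phi(Y_{j+1})=Y_j$. Let $F_j$ be the function field of $Y_j$ and let $(t,P_{-j})$ be its generic point. Then \emph{(1)} and \emph{(2)} hold.

Let $k_j$ be the algebraic closure of $k$ in $F_j$. It embeds in the residue field of every smooth point of $Y_j$, so $[k_j:k]\leq D$. Hence the increasing sequence $(k_j)$ is eventually equal to a field $k'$. Replace $k$ by $k'$ and $F_j$ by $k'F_j$, which changes only finitely many $F_j$. Now \emph{(3)} follows from Theorem A.
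\end{proof}

Given such a tower, we fix a non-zero coordinate $\delta\in F_1$ of $\Phi^n(P_{-1})-P_{-1}$.

\begin{lemma}\label{branch}
For a tower as in Lemma \ref{tower}, there is a finite subset of $\PP_1(\Qb)$ which contains the branch points of all the extensions $F_j/k(t)$.
\end{lemma}
\begin{proof}
Let $C_j$ be the smooth projective curve over $k$ with function field $F_j$, and let $g_j$ be its genus. The gonalities of the fields $\Qb F_j$ are non-decreasing and at most $2D$. So they are equal to some $\gamma$ for all large $j$.

Let $j$ be large and let $u\in\Qb F_j$ have degree $\gamma$. The subfield $\Qb F_{j-1}(u)$ has gonality at least $\gamma$. If it were a proper subfield, $u$ would have degree less than $\gamma$ in it. So it equals $\Qb F_j$. Put $e=[F_j:F_{j-1}]$. By Theorem B and the Riemann--Hurwitz formula, the ramification divisor of $C_j\to C_{j-1}$ has degree
\[2g_j-2-e(2g_{j-1}-2)\leq2(e-1)\gamma\leq4Dd^N.\]
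This divisor is defined over $k$. Hence each ramification point has degree at most $4Dd^N$ over $k$.

Next we bound heights. Since $t$ is non-constant on $C_1$, there are numbers $\rho_1,\rho_2$ such that
\begin{equation}\label{upper}
h(\delta(y))\leq\rho_1h(\tau(y))+\rho_2\qquad\text{for all }y\in C_1(\Qb).
\end{equation}
Fix a positive integer $\ell>\rho_1$, and take $r$ and $(c_v)$ from Lemma \ref{contraction}.

Let $j>r$, and let $y\in C_j(\Qb)$ be a ramification point of $C_j\to C_{j-1}$ with $t(y)\notin\Theta$. The coordinates of $P_{-j}$ are regular at $y$, by Lemma \ref{size} applied to the valuation at $y$. The point $P_{-j}(y)$ is pre-periodic for $\Phi_{t(y)}$. It is also critical. Otherwise, by the implicit function theorem, the coordinates of $P_{-j}$ would lie in the completion of $\Qb F_{j-1}$ below $y$, and $y$ would be unramified.

Since $P_{-1}=\Phi^{j-1}(P_{-j})$, Lemma \ref{contraction} gives $|\delta(y)|_v\leq c_v|\tau(y)|_v^\ell$ whenever $|\tau(y)|_v<1/c_v$. Suppose that $\delta(y)\neq0$. Then for every $v$ we have
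\[\log^+|1/\delta(y)|_v\geq\ell\log^+|1/\tau(y)|_v-\ell\log c_v,\]
because the right side is at most $0$ when $|\tau(y)|_v\geq1/c_v$. Summing over the places of a field of definition of $y$, with the usual weights, we get
\[h(\delta(y))\geq\ell\,h(\tau(y))-\rho_3,\]
where $\rho_3$ is independent of $y$ and $j$. Together with (\ref{upper}), this bounds $h(\tau(y))$.

So for large $j$ the image in $\PP_1$ of a ramification point of $C_j\to C_{j-1}$ lies in $\Theta$, or lies below a zero of $\delta$ on $C_1$, or has bounded degree and bounded height. These conditions define a finite set independent of $j$. The finitely many remaining steps of the tower add only finitely many branch points.
\end{proof}

Reduction to a finite field is a familiar way of bounding gonality from below; see \cite{Po}, \cite{CT} and \cite{DP}. Here we use it to produce a closed point of bounded degree, and we prescribe a prime factor of that degree to keep the tail from collapsing.

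\begin{proof}[Proof of Proposition \ref{main}]
Fix $D$, and let $[K:k]\leq D$ and $t\in C(K)$. On the hyperplane at infinity all the $\Phi_t$ agree, so Northcott's theorem bounds the number of pre-periodic points there. In $K^N$ the periods are bounded by Lemma \ref{periods}.

Suppose that the tails are bounded too. Then there are $m\geq0$ and $n\geq1$, depending only on the family and on $D$, such that all pre-periodic points in $K^N$ satisfy $\Phi_t^{m+n}(x)=\Phi_t^m(x)$. The leading forms of these $N$ equations have no common non-trivial zero. By B\'ezout's theorem there are at most $d^{N(m+n)}$ solutions, and we are done. It thus suffices to show that a tower as in Lemma \ref{tower} cannot exist.

\emph{Choice of a prime.} The Galois group of the Galois closure of $\Qb F_j/\Qb(t)$ embeds in an iterated wreath product of symmetric groups of degree at most
\[d_0=\max\{d^N,[F_1:k(t)]\}.\]
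So its order has no prime factor larger than $d_0$. Choose a prime $\p$ of $k$ of residue characteristic $p>d_0$, and a valuation $\bar v$ of $\Qb$ above it, such that:
\begin{enumerate}
\item the points of the finite set in Lemma \ref{branch} are distinct modulo $\bar v$;
\item the entries of $A$ and $B$, the $c_{i\alpha}$, and the coefficients of the minimal polynomials of $\delta$ and $1/\delta$ over $k(t)$ are integral for the Gauss valuation of $k(t)$ at $\p$.
\end{enumerate}
These conditions exclude only finitely many $\p$. Let $\kappa$ be the residue field of $\p$, with $q$ elements. Extend the Gauss valuation to a valuation $w$ of $\bigcup_jF_j$, and let $\widetilde F_j$ be the residue field of $F_j$. It is a finite extension of $\kappa(t)$, and
\begin{equation}\label{steps}
[\widetilde F_{j+1}:\widetilde F_j]\leq d^N.
\end{equation}
By Lemma \ref{size} the points $P_{-j}$ are integral for $w$. We denote reductions by a tilde. The element $\tilde\delta\in\widetilde F_1$ is not zero.

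\emph{The field $\kappa$ is algebraically closed in $\widetilde F_j$.} Suppose that $\widetilde F_j$ contains a finite extension $\kappa'\neq\kappa$ of $\kappa$. Lift the minimal polynomial of a generator of $\kappa'/\kappa$ to a monic $\p$-integral polynomial over $k$, and let $k'$ be generated by one of its roots. Then $\p$ has only one prime above it in $k'$.

The polynomial stays irreducible over $F_j$, because $k$ is algebraically closed in $F_j$. Its reduction splits into distinct linear factors over $\widetilde F_j$. So $w$ has at least two extensions to $k'F_j$. Extend two of them to $\Qb F_j$. The group ${\rm Gal}(\Qb F_j/k'F_j)={\rm Gal}(\Qb/k')$ is transitive on the valuations of $\Qb$ above $\p$, so we may arrange that both extensions induce $\bar v$ on $\Qb$. Both then induce the Gauss valuation on $\Qb(t)$, since the residue of $t$ is transcendental. This contradicts Theorem C.

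\emph{A place of bounded degree.} Let $T$ be the finite set of places of $\widetilde F_1$ at which $\tilde\delta$ has a zero or some $\tilde c_{i\alpha}$ has a pole. Fix a prime number $\ell>d^N$ which does not divide the degree over $\kappa$ of any place in $T$.

Let $j$ be large. By property \emph{(3)} of the tower, $\widetilde F_j$ has degree at most $2D$ over the residue field of $k(u_j)$. By Theorem D and the previous step, that residue field is a rational function field $\kappa(z)$. Take a place of $\kappa(z)$ of degree $\ell$, and a place $\nu$ of $\widetilde F_j$ above it. Then
\[\ell\mid\deg\nu\qquad\text{and}\qquad\deg\nu\leq2D\ell.\]
By (\ref{steps}), the residue degree of $\nu$ over $\widetilde F_1$ is a product of integers not exceeding $d^N$, so it is prime to $\ell$. Hence the place of $\widetilde F_1$ below $\nu$ has degree divisible by $\ell$, and it does not belong to $T$.

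\emph{Conclusion.} The $\tilde c_{i\alpha}$ are therefore integral at $\nu$. By Lemma \ref{size}, so are the points $\widetilde P_{-j},\ldots,\widetilde P_0$. Reducing once more, we obtain a polynomial map $\phi$ over the residue field of $\nu$ and points $Q_{-j},\ldots,Q_0$ with $\phi(Q_{-i})=Q_{-i+1}$. The map $\phi^n$ fixes $Q_0$. It does not fix $Q_{-1}$, because $\tilde\delta$ does not vanish at $\nu$.

These $j+1$ points are distinct. Indeed, suppose that $Q_{-i}=Q_{-i'}$ with $i>i'\geq0$. Applying $\phi^{i-1}$ gives $Q_{-1}=\phi^{i-1-i'}(Q_0)$, which is fixed by $\phi^n$, a contradiction. It follows that
\[j+1\leq q^{N\deg\nu}\leq q^{2ND\ell}.\]
The right side is independent of $j$, so this is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $e=(d-1)(d^N-1)$. Every $t\in K$ is an $e$-th power in an extension of $K$ of degree at most $e$. So it is enough to treat the family $\Phi_{u^e}$ with parameter $u\in\Af^1$. Here $\Theta=\{\infty\}$ and $\tau=1/u$. The relation $y=\Phi_{u^e}(x)$ reads
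\[f_i(x_i)=y_{i+1}-\tau^{-e}x_{i+1}\quad(1\leq i<N),\qquad f_N(x_N)=y_1.\]
After division by the leading coefficients of the $f_i$, this is a system of the form (\ref{sys}). Let
\[w_i=d^N-1-(d-1)d^{i-1}\qquad(1\leq i\leq N).\]
These integers are positive, because $N\geq2$. They satisfy $dw_i=e+w_{i+1}$ for $i<N$, and $dw_N=w_1$. In the coordinates $X,Y$ the equations become
\[\tau^{dw_i}f_i(\tau^{-w_i}X_i)=\tau^eY_{i+1}-X_{i+1}\quad(1\leq i<N),\qquad\tau^{dw_N}f_N(\tau^{-w_N}X_N)=Y_1.\]
Modulo $\tau$, each left side is a non-zero constant times $X_i^d$. So the family is cyclic at $\infty$, and Proposition \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The differentials of $\Psi_1$ at its fixed points have finitely many eigenvalues. If $\lambda\in\Q$ is not one of them, the map $Ax^{[d]}+\lambda x$ is not conjugate to $\Psi_1$. We add this map to the list, so that any family containing $\Psi_1,\ldots,\Psi_m$ is non-isotrivial. Let $k$ contain all the coefficients. Each $\Psi_s$ is given by a system (\ref{sys}) with $B=A^{-1}$ and with constants $c_{i\alpha}^{(s)}\in k$.

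Draw an arrow from $i$ to $j$ whenever $i\neq j$ and $b_{ij}\neq0$. If this graph had no directed cycle, some numbering would make $B$, and hence $A$, triangular. So there are $\ell\geq2$ distinct indices $i_1,\ldots,i_\ell$ with $b_{i_ai_{a+1}}\neq0$ for $1\leq a\leq\ell$, where $i_{\ell+1}=i_1$.

Put $\Theta=\{1,\ldots,\ell\}$ and $M=\ell+m$. For each $a\in\Theta$ choose an ordering of the $N$ indices which begins with $i_{a+1}$ and ends with $i_a$, and define $w^{(a)}\in\Z^N$ by
\[w^{(a)}_{i_a}=2M,\qquad w^{(a)}_{i_{a+1}}=2dM,\qquad w^{(a)}_i=(d+1)M\ \text{ for the other }i.\]
Since $2<d+1<2d$, we have
\begin{equation}\label{weights}
dw^{(a)}_i-w^{(a)}_j\geq0,\qquad\text{with equality exactly for }(i,j)=(i_a,i_{a+1}).
\end{equation}
Every entry of $\sum_aw^{(a)}$ equals $\ell(d+1)M$. Hence, for $|\alpha|<d$, the integers $n^{(a)}_{i\alpha}=dw^{(a)}_i-\alpha\cdot w^{(a)}$ satisfy
\begin{equation}\label{total}
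\sum_{a\in\Theta}n^{(a)}_{i\alpha}=\ell(d+1)M(d-|\alpha|)\geq M.
\end{equation}
We set
\[c_{i\alpha}(t)=g_{i\alpha}(t)\prod_{a\in\Theta}(t-a)^{-n^{(a)}_{i\alpha}},\]
where $g_{i\alpha}\in k[t]$ has degree less than $M$ and is determined by the following $M$ interpolation conditions:
\begin{enumerate}
\item for $a\in\Theta$, we require $g_{i\alpha}(a)=1$ if $i\neq i_a$ and $x^\alpha$ is the variable which follows $x_i$ in the ordering chosen for $a$, and $g_{i\alpha}(a)=0$ otherwise;
\item for $1\leq s\leq m$, we require $c_{i\alpha}(-s)=c^{(s)}_{i\alpha}$.
\end{enumerate}
By (\ref{total}) the $c_{i\alpha}$ are regular at $\infty$. They define a family over $\PP_1\setminus\Theta$ with $\Phi_{-s}=\Psi_s$.

Fix $a\in\Theta$ and form the system (\ref{scaled}) with $w=w^{(a)}$. All its coefficients are regular at $a$. By (\ref{weights}), the only term in $Y$ which survives at $a$ is $b_{i_ai_{a+1}}Y_{i_{a+1}}$, in the equation of index $i_a$. By the first interpolation condition, no term in $X$ survives on the right side of that equation. In each other equation exactly one term in $X$ survives on the right, namely a non-zero multiple of the next variable. So the family is cyclic at $a$, and Proposition \ref{main} completes the proof.
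\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The restriction of $\Psi$ to the line at infinity has degree $2$, so it has two distinct critical points. After a linear conjugation they are $[1:0]$ and $[0:1]$. The pencil spanned by the leading forms of $\Psi$ then contains $x_1^2$ and $x_2^2$. Hence the leading part of $\Psi$ is $Ax^{[2]}$ with $A\in{\rm GL}_2(\Qb)$. An off-diagonal entry of $A$ vanishes only if one of the two critical points is fixed. So Theorem \ref{T2} applies, and we conjugate the resulting family back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After a cyclic renumbering we may assume that $t_1$ is integral. Let $L=K_\p$, with normalized valuation $v_\p$, and let $(x(n))$ be a cycle. With indices modulo $N$ we have
\begin{equation}\label{last}
f_i(x_i(n))=x_{i+1}(n+1)-t_{i+1}x_{i+1}(n).
\end{equation}
Put
\[w_i=\max\{0,-\min_nv_\p(x_i(n))\},\qquad s_i=\max\{0,-v_\p(t_i)\}.\]
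Then $w_i\deg f_i\leq w_{i+1}+s_{i+1}$. This is clear if $w_i=0$. If $w_i>0$, choose $n$ with $v_\p(x_i(n))=-w_i$. The left side of (\ref{last}) then has valuation $-w_i\deg f_i$, and the right side has valuation at least $-w_{i+1}-s_{i+1}$.

It follows that the polynomials $G_i(X)=\pi^{w_{i+1}+s_{i+1}}f_i(\pi^{-w_i}X)$ have coefficients in $\Oo$. Multiplying (\ref{last}) by $\pi^{w_{i+1}+s_{i+1}}$, we see that the elements $X_i(n)=\pi^{w_i}x_i(n)$ of $\Oo$ satisfy (\ref{rel}) with
\[\lambda_i=\pi^{s_{i+1}},\qquad\mu_i=-\pi^{s_{i+1}}t_{i+1},\qquad E_i=0.\]
For each $i$, both $\lambda_i$ and $\mu_i$ are integral and at least one of them is a unit. Moreover $\lambda_N=1$. Lemmas \ref{key} and \ref{local} now give the bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bec} S. Beckmann, \emph{Ramified primes in the field of moduli of branched coverings of curves}, J. Algebra 125 (1989), 236--255.
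\bibitem{Ben} R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. 608 (2007), 123--153.
\bibitem{CT} A. Cadoret and A. Tamagawa, \emph{Gonality of abstract modular curves in positive characteristic}, Compos. Math. 152 (2016), 2405--2442.
\bibitem{Ca} J. K. Canci, \emph{Finite orbits for rational functions}, Indag. Math. 18 (2007), 203--214.
\bibitem{DP} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. 156 (2020), 733--743.
\bibitem{Fa} N. Fakhruddin, \emph{Boundedness results for periodic points on algebraic varieties}, Proc. Indian Acad. Sci. Math. Sci. 111 (2001), 173--178.
\bibitem{Fal} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.
\bibitem{Fr} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994), 79--83.
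\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{Hu} B. Hutz, \emph{Good reduction of periodic points on projective varieties}, Illinois J. Math. 53 (2009), 1109--1126.
\bibitem{In} P. Ingram, \emph{Canonical heights and preperiodic points for weighted homogeneous families of polynomials}, arXiv:1510.08807.
\bibitem{JX} Z. Ji and J. Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, arXiv:2607.12561.
\bibitem{Lo} N. Looper, \emph{The uniform boundedness and dynamical Lang conjectures for polynomials}, arXiv:2105.05240.
\bibitem{Me} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996), 437--449.
\bibitem{MS} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2, 97--110.
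\bibitem{Na} W. Narkiewicz, \emph{Polynomial cycles in algebraic number fields}, Colloq. Math. 58 (1989), 151--155.
\bibitem{NP} W. Narkiewicz and T. Pezda, \emph{Finite polynomial orbits in finitely generated domains}, Monatsh. Math. 124 (1997), 309--316.
\bibitem{No} D. G. Northcott, \emph{Periodic points on an algebraic variety}, Ann. of Math. 51 (1950), 167--177.
\bibitem{Oh} J. Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. 89 (1983), 16--18.
\bibitem{Pa} H. Pasten, \emph{Some families of polynomials satisfying uniform boundedness for rational preperiodic points}, arXiv:2408.13262.
\bibitem{Pe} T. Pezda, \emph{Cycles of polynomial mappings in several variables}, Manuscripta Math. 83 (1994), 279--289.
\bibitem{Po} B. Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. 14 (2007), 691--701.
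\bibitem{St} H. Stichtenoth, \emph{Algebraic function fields and codes}, Springer, 1993.
\bibitem{Ya} J. W. Yap, \emph{On the number of small points for rational maps}, arXiv:2510.12039.
\bibitem{Zh} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.
\end{thebibliography}

\end{document}
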